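\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{Splitting of rank five ACM bundles on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every arithmetically Cohen--Macaulay bundle of rank five on a smooth projective hypersurface of dimension at least seven, in characteristic zero, is a direct sum of line bundles. The bound on the dimension is optimal. We also show that such a bundle of any rank $r\geq 3$ splits in dimension at least $2r-1$. Hence the conjecture of Buchweitz, Greuel and Schreyer holds on smooth hypersurfaces for all ranks up to five.
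\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero and $X\subset\mathbb P^{n+1}_k$ is a smooth hypersurface of degree $d$ and dimension $n\geq 3$. For a vector bundle $V$ on $X$ we write
$$H^i_*(V)=\bigoplus_{m\in\mathbb Z}H^i(X,V(m)).$$
We say that $V$ \emph{splits} if it is a direct sum of line bundles. Every line bundle on $X$ is of the form $\cO_X(a)$, by the Grothendieck--Lefschetz theorem.

\begin{definition}
A vector bundle $E$ on $X$ is called arithmetically Cohen--Macaulay (ACM) if $H^i_*(E)=0$ for $0<i<n$.
\end{definition}

On projective space every ACM bundle splits, by a theorem of Horrocks \cite{Hor}. This fails on every hypersurface of degree $d\geq 2$, but the rank of a non-split ACM bundle is expected to be large.

\begin{conjecture}[Buchweitz, Greuel and Schreyer \cite{BGS}]
An ACM bundle on $X$ of rank less than $2^{\lfloor (n-1)/2\rfloor}$ splits.
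\end{conjecture}

For quadrics this follows from Kn\"orrer's classification \cite{Kno}. In arbitrary degree, an ACM bundle of rank $r$ is known to split in the following cases.
\begin{enumerate}
\item $r=2$ and $n\geq 5$, by Kleppe \cite{Kle}; see also \cite{MRR}.
\item $r=3$ and $n\geq 5$, by Tripathi \cite{T2}.
\item $n\geq 2r+1$. In \cite{T1} this is proved under vanishing hypotheses on the exterior powers of the bundle. It is applied there to rank $3$ for $n\geq 7$, and to rank $4$ for $n\geq 9$ when there is a section vanishing on a complete intersection. Without further hypotheses, the bound follows from the work of Bruns \cite{Bru} on heights of determinantal ideals.
\end{enumerate}
There are also results of a different kind. Erman \cite{Erm} proves the conjectured bound for a generic polynomial of given degree and strength. Lopez, Raychaudhury and Takahashi \cite{LRT} give a linear lower bound for the rank of an Ulrich bundle.

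In rank $5$, the bound (3) requires $n\geq 11$, while the conjecture predicts splitting for $n\geq 7$. Our main result confirms the prediction.

\begin{theorem}\label{thm_five}
Let $E$ be an ACM bundle of rank $5$ on a smooth hypersurface $X$ of dimension $n\geq 7$. Then $E$ splits.
\end{theorem}

To deal with bundles that have a line bundle as a direct summand, we need the same statement in rank $4$. We prove it in the following more general form.

\begin{theorem}\label{thm_general}
Let $E$ be an ACM bundle of rank $r\geq 3$ on a smooth hypersurface $X$ of dimension $n\geq 2r-1$. Then $E$ splits.
\end{theorem}

\begin{corollary}\label{cor_bgs}
On smooth hypersurfaces of any degree and dimension, the conjecture of Buchweitz, Greuel and Schreyer holds for bundles of rank at most $5$.
\end{corollary}

The bound in Theorem \ref{thm_five} cannot be lowered. A spinor bundle $\mathcal S$ on the six-dimensional quadric is a non-split ACM bundle of rank $4$, so $\mathcal S\oplus\cO$ is one of rank $5$. We do not prove the full conjecture. The first cases that remain are ranks $6$ and $7$, where Theorem \ref{thm_general} needs $n\geq 11$ and $n\geq 13$ instead of $n\geq 7$.

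As in \cite{T1,T2}, the proof of Theorem \ref{thm_five} starts from resolutions of exterior powers. Let $M=H^0_*(E)$ and $T=H^1_*(\wedge^2E)$. A resolution of $\wedge^3E$ bounds $M\otimes T$ in terms of the cohomology of $\wedge^3E$. In rank $5$ this bundle is a twist of $\wedge^2E^\vee$. After possibly replacing $E$ by $E^\vee$, we find that the length of $M^\vee\otimes M\otimes T$ is at most twice that of $T$. On the other hand $T$ is killed by the Jacobian ideal, and this forces the ratio to be at least $5/2$. So $T=0$, and Nakayama's lemma then produces a line bundle summand of $E$. Theorem \ref{thm_general} is proved by deforming the matrix factorization of $E$ until the singularity becomes an ordinary double point.

\section{Preliminaries}

By Horrocks' theorem we may assume $d\geq2$. Let $S=k[x_0,\dots,x_{n+1}]$, let $\fm$ be its irrelevant ideal, let $f$ be the equation of $X$, and put $R=S/(f)$. We ignore shifts of grading in maps of graded modules. The length of a module $T$ is $\ell(T)$, and $T^*=\Hom_k(T,k)$ when $\ell(T)<\infty$. Serre duality gives $H^i_*(V)^*\cong H^{n-i}_*(V^\vee)$ for any bundle $V$ and $0<i<n$.

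\subsection*{The resolution of an ACM bundle}
The functor $E\mapsto M=H^0_*(E)$ identifies ACM bundles with graded maximal Cohen--Macaulay $R$-modules, and split bundles with free modules. Let $E$ be ACM of rank $r$. By \cite{Eis}, there are square matrices $A,B$ of forms, of some size $s$, with
$$AB=BA=f\cdot 1,\qquad M=\coker A .$$
The determinant of $A$ is a nonzero scalar multiple of $f^r$. The bundle $E^\vee$ is also ACM, and $M^\vee:=H^0_*(E^\vee)$ is the cokernel of the transpose $A^t$. On $X$ we have an exact sequence
\begin{equation}\label{four}
0\to E(-d)\xrightarrow{\,B\,}F_1\xrightarrow{\,A\,}F_0\to E\to 0,
\end{equation}
where $F_0$ and $F_1$ are split bundles of rank $s$.

Differentiating $AB=f$ shows that multiplication by $\partial f/\partial x_i$ on $E$ is induced by $(\partial A/\partial x_i)B$, so it factors through a split bundle. Hence the partial derivatives of $f$ kill $H^1_*(E\otimes E)$, and its direct summand $H^1_*(\wedge^2E)$. They form a regular sequence of $n+2$ forms of degree $d-1$, so
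\begin{equation}\label{jac}
\fm^{(n+2)(d-2)+1}\cdot H^1_*(\wedge^2E)=0 .
\end{equation}

\subsection*{Exterior powers}
Let $C$ be the complex $F_1\to F_0\to E$, placed in degrees $0,1,2$. By \eqref{four}, it is locally the direct sum of $E(-d)$ and a contractible complex. Its exterior power $\wedge^jC$, the antisymmetric summand of $C^{\otimes j}$, is therefore a resolution of $(\wedge^jE)(-jd)$. The term of degree $p$ is
$$\bigoplus_{a+b+c=j,\ b+2c=p}\wedge^aF_1\otimes\Sym^bF_0\otimes\wedge^cE,$$
and the differential is obtained from that of $C$ by the Leibniz rule. For $j=2$ we get an exact sequence
\begin{multline*}
0\to(\wedge^2E)(-2d)\to\wedge^2F_1\to F_1\otimes F_0\\
\to\Sym^2F_0\oplus(F_1\otimes E)\to F_0\otimes E\to\wedge^2E\to0 .
\end{multline*}
The four middle terms are ACM. For $n\geq7$ it follows, as in \cite{T2}, that
\begin{equation}\label{period}
H^2_*(\wedge^2E)\cong H^6_*(\wedge^2E),\qquad
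H^0_*(\wedge^2E)/(M\wedge M)\cong H^4_*(\wedge^2E).
\end{equation}
Here $M\wedge M$ is the span of the sections $e\wedge e'$ with $e,e'\in M$.

For $j=3$ we get an exact sequence
\begin{equation}\label{cube}
0\to K^{-1}\to K^0\to K^1\to\cdots\to K^5\to K^6\to0 .
\end{equation}
The terms $K^0,\dots,K^3$ involve only $c\leq1$, so they are ACM. The other terms are
\begin{align*}
K^{-1}&=(\wedge^3E)(-3d), & K^4&=(\Sym^2F_0\otimes E)\oplus(F_1\otimes\wedge^2E),\\
K^5&=F_0\otimes\wedge^2E, & K^6&=\wedge^3E .
\end{align*}

We will use the following criterion.

\begin{theorem}[Tripathi \cite{T2}]\label{thm_trip}
If $n\geq5$, an ACM bundle $E$ on $X$ splits if and only if $H^i_*(\wedge^2E)=0$ for $i=1,2,3,4$.
\end{theorem}

\subsection*{Local matrix factorizations}
The following standard facts (see \cite{Eis} and \cite[Ch.~7]{Yos}) are needed only for Theorem \ref{thm_general}. Let $(O,\fn)$ be a regular local ring containing $\mathbb Q$, and let $0\neq f\in\fn$. A matrix factorization of $f$ is an odd endomorphism
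$$D=\begin{pmatrix}0&A\\B&0\end{pmatrix}$$
of the $\mathbb Z/2$-graded module $O^s\oplus O^s$ such that $D^2=f$. We say that $D$ has \emph{rank} $r$ if $\det A$ is a unit times $f^r$. We call $D$ \emph{reduced} if its entries lie in $\fn$. Every factorization is the direct sum of a reduced one and copies of the trivial factorizations $(1,f)$ and $(f,1)$.

The algebra $\cE=\End_O(O^s\oplus O^s)$ is a $\mathbb Z/2$-graded complex with differential $[D,-]$, where all brackets are graded commutators. Its even cohomology is the ring of endomorphisms of $\coker A$, modulo those that factor through a free $O/(f)$-module. Put
$$J(D)=\{g\in O:\ g\cdot1=[D,h]\text{ for some }h\in\cE\}.$$
This is the annihilator of the cohomology class of $1$. So it commutes with flat base change and is unaffected by trivial summands. It contains $\partial f=[D,\partial D]$ for every derivation $\partial$ of $O$. It is the unit ideal exactly when $D$ is a sum of trivial factorizations.

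We call $D$ \emph{isolated} if $J(D)$ is $\fn$-primary. If $D$ is isolated of rank $r$, then $\coker A$ is locally free of rank $r$ on the punctured spectrum of $O/(f)$.

\section{Proof of the main results}

We begin with two lemmas on lengths. For an ACM bundle $E$ with module $M$, and a graded $R$-module $T$ of finite length, put
$$\lambda_E(T)=\ell(M\otimes_RT).$$

\begin{lemma}\label{lem_lambda}
\begin{enumerate}
\item $\lambda_E(T)$ is the length of the kernel of $A:T^s\to T^s$.
\item If $T'$ is a subquotient of $T$, then $\lambda_E(T')\leq\lambda_E(T)$.
\item If $T'\subset T$, then $\lambda_E(T)\leq\lambda_E(T')+\lambda_E(T/T')$.
\item $\lambda_E(T^*)=\lambda_{E^\vee}(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M\otimes T$ is the cokernel of the endomorphism $A$ of $T^s$, and the kernel has the same length. This is (1). It gives (2) for submodules. Right exactness of $M\otimes-$ gives (2) for quotients, and also (3). For (4), note that the map $A$ on $(T^*)^s$ is the $k$-linear dual of the map $A^t$ on $T^s$.
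\end{proof}

The next lemma goes in the opposite direction. Its first step is Serre's reduction to the diagonal \cite{Ser}.

\begin{lemma}\label{lem_growth}
Let $N$ be a finitely generated graded $R$-module of rank $\rho$. Let $T$ be a graded $R$-module of finite length with $\fm^{\sigma+1}T=0$, where $\sigma\geq0$. Then
$$\ell(N\otimes_RT)\ \geq\ \frac{\rho\, d}{d+\sigma}\,\ell(T).$$
\end{lemma}

\begin{proof}
Choose coordinates in which $f$ is monic of degree $d$ in $x_0$. Then $N$ is a finite module of rank $\rho d$ over $P=k[x_1,\dots,x_{n+1}]$. Put $Y=N\otimes_PT$.

Make $N\otimes_kT$ a module over $k[y_1,\dots,y_{n+1}]$ by letting $y_i$ act as $x_i\otimes1-1\otimes x_i$. A composition series of $T$ filters this module by $\ell(T)$ copies of $N$, on each of which $y_i$ acts as $x_i$. So it is a finite module of rank $\rho d\,\ell(T)$. Its fibre at $y=0$ is $Y$. Hence
$$\dim_kY\geq\rho d\,\ell(T).$$

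Now let $S$ act on $Y$ through $T$, and consider the operator $u=x_0\otimes1-1\otimes x_0$. Then $Y/uY=N\otimes_RT$. Since $f$ kills $N$, we have $f(x_0+u,x_1,\dots,x_{n+1})=0$ on $Y$. This is a homogeneous relation, monic of degree $d$ in $u$. Dividing $u^{d+\sigma}$ by it, we obtain on $Y$
$$u^{d+\sigma}=\sum_{j<d}b_ju^j,\qquad b_j\in S_{d+\sigma-j}\subset\fm^{\sigma+1}.$$
Thus $u^{d+\sigma}=0$ on $Y$, and so $\dim_kY/uY\geq(\dim_kY)/(d+\sigma)$.
\end{proof}

We now extract from \eqref{cube} the information we need. The rank of $E$ is still arbitrary.

\begin{proposition}\label{prop_cube}
Let $E$ be an ACM bundle on $X$, with $n\geq7$. Let
$$\mu:M\otimes_RH^1_*(\wedge^2E)\to H^1_*(\wedge^3E)$$
be the exterior multiplication.
\begin{enumerate}
\item $\ker\mu$ is a subquotient of $H^6_*(\wedge^3E)$.
\item $\lambda_E(H^1_*(\wedge^2E))+\lambda_E(H^2_*(\wedge^2E))\leq\ell(H^1_*(\wedge^3E))+\ell(H^6_*(\wedge^3E))$.
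\item If $H^1_*(\wedge^2E)=0$ and $H^6_*(\wedge^3E)=0$, then
$$H^0_*(\wedge^3E)=M\wedge H^0_*(\wedge^2E).$$
\end{enumerate}
\end{proposition}

\begin{proof}
The exact complex \eqref{cube} gives a spectral sequence of graded $R$-modules
$$\mathsf E_1^{p,q}=H^q_*(K^p)\Longrightarrow0,\qquad d_j:\mathsf E_j^{p,q}\to\mathsf E_j^{p+j,\,q-j+1}.$$
For $1\leq q\leq6$, the row $q$ of the first page vanishes in the columns $p=0,1,2,3$. In the columns $p=4,5,6$ it reads, up to signs,
$$H^q_*(\wedge^2E)^s\xrightarrow{\ A\ }H^q_*(\wedge^2E)^s\longrightarrow H^q_*(\wedge^3E).$$
Using Lemma \ref{lem_lambda}(1), we get
$$\mathsf E_2^{5,1}=\ker\mu,\qquad \mathsf E_2^{6,1}=\coker\mu,\qquad \ell(\mathsf E_2^{4,2})=\lambda_E(H^2_*(\wedge^2E)).$$
The only positions of total degree $5$ that can be nonzero are $(5,0)$, $(4,1)$ and $(-1,6)$. Each $\mathsf E_j^{-1,6}$ is a submodule of $H^6_*(\wedge^3E)$. Write $\delta$ for the differential $d_5:\mathsf E_5^{-1,6}\to\mathsf E_5^{4,2}$. In what follows we consider only the differentials $d_j$ with $j\geq2$.

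No differential leaves $(5,1)$, and the only one that can arrive there is $d_6$ from $(-1,6)$. Since the limit is zero, $\ker\mu$ is a quotient of $\mathsf E_6^{-1,6}=\ker\delta$. This proves (1), and gives
$$\ell(\ker\mu)\leq\ell(\ker\delta).$$

The only differential that can leave $(4,2)$ is $d_2$, with target $(6,1)$. The only one that can arrive there is $\delta$. Therefore
$$\lambda_E(H^2_*(\wedge^2E))\leq\ell(\coker\mu)+\ell(\im\delta).$$
Adding the two inequalities proves (2), because
\begin{align*}
\ell(\ker\delta)+\ell(\im\delta)&\leq\ell(H^6_*(\wedge^3E)),\\
\ell(\ker\mu)-\ell(\coker\mu)&=\lambda_E(H^1_*(\wedge^2E))-\ell(H^1_*(\wedge^3E)).
\end{align*}

Finally, $\mathsf E_2^{6,0}$ is the quotient of $H^0_*(\wedge^3E)$ by $M\wedge H^0_*(\wedge^2E)$. No differential leaves $(6,0)$, and one can arrive only from $(4,1)$ or $(-1,6)$. Both of these terms vanish under the hypotheses of (3). So $\mathsf E_2^{6,0}=0$.
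\end{proof}

The following proposition is the main step in the proof of Theorem \ref{thm_five}.

\begin{proposition}\label{prop_five}
If $n=7$, every ACM bundle $E$ of rank $5$ on $X$ has a line bundle as a direct summand.
\end{proposition}

\begin{proof}
Put $T=H^1_*(\wedge^2E)$ and $T'=H^1_*(\wedge^2E^\vee)$. Replacing $E$ by $E^\vee$ if necessary, we assume $\ell(T')\leq\ell(T)$.

\emph{Step 1: $T=T'=0$.} Since the rank is $5$, the bundle $\wedge^3E$ is a twist of $\wedge^2E^\vee$. Serre duality and \eqref{period} give
\begin{equation}\label{ident}
H^1_*(\wedge^3E)\cong T',\qquad H^6_*(\wedge^3E)\cong T^*,\qquad H^2_*(\wedge^2E)\cong (T')^*.
\end{equation}
By Lemma \ref{lem_lambda}(4), Proposition \ref{prop_cube}(2) becomes
\begin{equation}\label{first}
\lambda_E(T)+\lambda_{E^\vee}(T')\leq\ell(T')+\ell(T)\leq2\,\ell(T).
\end{equation}
By Proposition \ref{prop_cube}(1), we have a map $\mu:M\otimes T\to T'$ whose kernel is a subquotient of $T^*$. Applying Lemma \ref{lem_lambda} to $E^\vee$, and then \eqref{first}, we find
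\begin{align*}
\ell(M^\vee\otimes M\otimes T)=\lambda_{E^\vee}(M\otimes T)
&\leq\lambda_{E^\vee}(T^*)+\lambda_{E^\vee}(T')\\
&=\lambda_E(T)+\lambda_{E^\vee}(T')\ \leq\ 2\,\ell(T).
\end{align*}
On the other hand $M^\vee\otimes M$ has rank $25$, and by \eqref{jac} we may take $\sigma=9(d-2)$ in Lemma \ref{lem_growth}. This gives
$$\ell(M^\vee\otimes M\otimes T)\ \geq\ \frac{25d}{10d-18}\,\ell(T)\ \geq\ \frac52\,\ell(T).$$
Hence $T=0$, and then $T'=0$.

\emph{Step 2.} By Step 1 and \eqref{ident}, Proposition \ref{prop_cube}(3) applies to $E$, and by symmetry to $E^\vee$. So
$$H^0_*(\wedge^3E)=M\wedge H^0_*(\wedge^2E),\qquad H^0_*(\wedge^3E^\vee)=M^\vee\wedge H^0_*(\wedge^2E^\vee).$$
Under the isomorphisms $\wedge^jE^\vee\otimes\det E\cong\wedge^{5-j}E$, exterior multiplication by $\phi\in M^\vee$ becomes, up to sign, the contraction $\iota_\phi$. The second equality therefore says that $H^0_*(\wedge^2E)$ is spanned by the elements $\iota_\phi v$ with $v\in H^0_*(\wedge^3E)$. By the first equality, it is spanned by the elements
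\begin{equation}\label{contract}
\iota_\phi(e\wedge w)=\phi(e)\,w-e\wedge\iota_\phi w,
\end{equation}
where $\phi\in M^\vee$, $e\in M$ and $w\in H^0_*(\wedge^2E)$ are homogeneous.

Suppose that $E$ has no line bundle summand. Then every $\phi(e)$ lies in $\fm R$. Since $\iota_\phi w\in M$, formula \eqref{contract} shows that the finitely generated module $Q=H^0_*(\wedge^2E)/(M\wedge M)$ satisfies $Q=\fm Q$. So $Q=0$, and $H^4_*(\wedge^2E)=0$ by \eqref{period}. The same argument gives $H^4_*(\wedge^2E^\vee)=0$, hence $H^3_*(\wedge^2E)=0$ by duality. Step 1 and \eqref{ident} give $H^1_*(\wedge^2E)=H^2_*(\wedge^2E)=0$. By Theorem \ref{thm_trip}, $E$ splits, which contradicts our assumption.
\end{proof}

We turn to Theorem \ref{thm_general}. In the next two lemmas $O=K[[y_1,\dots,y_c]]$, where $K$ is any field of characteristic zero. Part (1) of the first lemma is a higher rank analogue of the fact that $H^2_*(E^\vee\otimes E)$ is cyclic in rank two, due to Mohan Kumar, Rao and Ravindra \cite{MRR}.

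\begin{lemma}\label{lem_ch}
Let $D$ be an isolated factorization over $O$ of rank $r\geq1$, with $c\geq2r+1$.
\begin{enumerate}
\item Every even cycle of $\cE$ is the sum of a scalar and a boundary.
\item The entries of $B$ lie in $J(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar O=O/(f)$, let $U$ be its punctured spectrum, and let $E$ be the bundle on $U$ defined by $M=\coker A$. The modules $\bar O$, $M$ and $\Hom(M,\bar O)$ have depth $c-1\geq2r$. So $H^0(U,\cE nd\,E)=\End(M)$ and $H^0(U,E^\vee)=\Hom(M,\bar O)$, and
\begin{equation}\label{vanish}
H^i(U,\cO_U)=H^i(U,E^\vee)=0\qquad\text{for }1\leq i\leq2r-2 .
\end{equation}

We claim that for each $b\in\End(M)$, the map $b_0=rb-\tr(b)\cdot1$ factors through a free $\bar O$-module. For $r=1$ we have $b_0=0$, so let $r\geq2$. Let $\kappa\in H^2(U,\cE nd\,E)$ be the class of the extension
$$0\to E\xrightarrow{\,B\,}\cO_U^s\xrightarrow{\,A\,}\cO_U^s\to E\to0 .$$
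The map $b$ lifts to an endomorphism of the factorization, which induces $b$ at both ends of this sequence. So $b\kappa=\kappa b$. Multiplication by $\kappa$ is a composite of two connecting homomorphisms. By \eqref{vanish}, it is injective on $H^i(U,\cE nd\,E)$ for $1\leq i\leq2r-3$, and its kernel on $H^0$ consists of the endomorphisms that lift to $E\to\cO_U^s$. So it suffices to show that $\kappa^{r-1}b_0=0$.

We use the multilinear Cayley--Hamilton identity \cite{Pro}: for $r\times r$ matrices $a_1,\dots,a_r$,
$$\sum_{\pi\in S_{r+1}}\operatorname{sgn}(\pi)\,a_\pi=0 .$$
Here $a_\pi$ is a product over the cycles of $\pi$. The cycle $(j_1\,\dots\,j_l\ \,r{+}1)$ contributes the matrix $a_{j_1}\cdots a_{j_l}$, and every other cycle $(i_1\,\dots\,i_m)$ contributes the scalar $\tr(a_{i_1}\cdots a_{i_m})$. This is an identity of sheaf maps $(\cE nd\,E)^{\otimes r}\to\cE nd\,E$. Apply it to the cup product of $r-1$ copies of $\kappa$ and one copy of $b$. These classes have even degree, so no further signs appear. A trace involving $\kappa$ lies in $H^{2j}(U,\cO_U)$ with $1\leq j\leq r-1$, and vanishes by \eqref{vanish}. The remaining terms give
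$$r!\,\kappa^{r-1}b-(r-1)!\,\tr(b)\,\kappa^{r-1}=0,$$
which proves the claim.

The claim gives (1) at once. Modulo $f$, each entry of $B$ has the form $\phi(e)$ with $e\in M$ and $\phi\in\Hom(M,\bar O)$. The endomorphism $b=\phi(-)\,e$ factors through $\bar O$ and has trace $\phi(e)$. By the claim, $\phi(e)\cdot1$ also factors through a free module. This gives (2).
\end{proof}

The proof of the next lemma is modelled on the Kapustin--Li residue formula; see \cite{Mur}.

\begin{lemma}\label{lem_morse}
Let $D$ be a reduced isolated factorization of $f$ over $O$, of rank $r$. Suppose that $J(D)$ is generated by the partial derivatives $f_i=\partial f/\partial y_i$. Then the Hessian of $f$ at the origin is nondegenerate, and $4r\geq2^{\lceil c/2\rceil}$.
\end{lemma}

\begin{proof}
Put $h_i=\partial D/\partial y_i$ and $\gamma_i=h_i(0)$. Differentiating $D^2=f$ once and twice, and using $D(0)=0$, we get
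\begin{equation}\label{cliff}
[D,h_i]=f_i,\qquad \gamma_i\gamma_j+\gamma_j\gamma_i=f_{ij}(0).
\end{equation}
Suppose that the Hessian is degenerate. After a linear change of coordinates, $f_{1j}(0)=0$ for all $j$.

The elements $f_1,\dots,f_c$ form a regular sequence, since they generate an $\fn$-primary ideal. Let $O_j=O/(f_1,\dots,f_j)$ and $\pi_j=h_1\cdots h_j$. Then $\pi_j$ is a cycle of $\cE\otimes O_j$. The connecting homomorphism of
$$0\to\cE\otimes O_{j-1}\xrightarrow{\,f_j\,}\cE\otimes O_{j-1}\to\cE\otimes O_j\to0$$
sends the class of $\pi_j$ to that of $\pm\pi_{j-1}$. So the annihilator of the class of $\pi_c$ is contained in that of the class of $\pi_0=1$, which is $(f_1,\dots,f_c)$. Thus $\pi_c$ generates a free $O_c$-submodule of $\cE\otimes O_c$ modulo boundaries.

The ring $O_c$ is self-injective. Hence there is a linear form $\cE\otimes O_c\to O_c$ that vanishes on boundaries and sends $\pi_c$ to $1$. We may take it to vanish on the elements of parity opposite to that of $\pi_c$. Write it as $\str(b\,\cdot\,)$, where $\str$ is the supertrace and $b\in\cE$ has the parity of $\pi_c$. Vanishing on boundaries means that $[D,b]=\sum f_ju_j$ for some $u_j\in\cE$. Differentiating with respect to $y_1$ and evaluating at the origin gives $[\gamma_1,b(0)]=0$. By \eqref{cliff}, $\gamma_1$ also anticommutes with every $\gamma_j$, and $\gamma_1^2=0$. So the even matrix $b(0)\gamma_1\cdots\gamma_c$ has square zero. But its supertrace is $1$, a contradiction.

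So the Hessian is nondegenerate. The matrices $\gamma_1,\dots,\gamma_c$, together with the parity operator, make $K^{2s}$ a nonzero module over the Clifford algebra of a nondegenerate form in $c+1$ variables. Hence $2s\geq2^{\lceil c/2\rceil}$. Finally, $\det A$ lies in $\fn^s$ and has order $2r$, so $s\leq2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Suppose that $E$ does not split. Over $O=k[[x_0,\dots,x_{n+1}]]$, the matrices $A,B$ form a factorization $D$ of rank $r$. The ideal $J(D)$ is proper and contains the partial derivatives of $f$, so $D$ is isolated. Since $n+2\geq2r+1$, Lemma \ref{lem_ch} applies to $D$.

\emph{Step 1: a deformation of $D$.} Let $\cT$ be the $O$-module of odd elements $h\in\cE$ such that $[D,h]$ is a scalar. Choose generators $h_1,\dots,h_p$ of $\cT$, and put $\widetilde O=O[[t_1,\dots,t_p]]$. The square of $D_1=D+\sum t_ih_i$ is a scalar modulo $(t)^2$.

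Suppose that we have an odd matrix $D_j$, congruent to $D_1$ modulo $(t)^2$, with $D_j^2=g+w$, where $g$ is a scalar and $w\equiv0$ modulo $(t)^{j+1}$. Then $[D_j,w]=0$. So for $|\alpha|=j+1$, the coefficient $w_\alpha$ of $t^\alpha$ in $w$ is an even cycle of $\cE$. By Lemma \ref{lem_ch}(1), there is an odd $u_\alpha$ such that $w_\alpha-[D,u_\alpha]$ is a scalar. The square of $D_{j+1}=D_j-\sum t^\alpha u_\alpha$ is then a scalar modulo $(t)^{j+2}$.

In the limit we obtain a factorization $\widetilde D$ of an element $\tilde f\in\widetilde O$, with $\widetilde D\equiv D_1$ modulo $(t)^2$. The element $\tilde f$ is irreducible, because it reduces to $f$ modulo $(t)$. The determinant of $\widetilde A$ divides $\tilde f^s$ and reduces to $\det A$. So $\widetilde D$ has rank $r$.

\emph{Step 2: $J(\widetilde D)$ is generated by the $\partial\tilde f/\partial t_i$.} Let $h$ be an odd matrix over $\widetilde O$ such that $[\widetilde D,h]$ is a scalar. If $h\equiv0$ modulo $(t)^j$, where $j\geq0$, then its coefficients of degree $j$ in $t$ lie in $\cT$. Now $\partial\widetilde D/\partial t_i\equiv h_i$ modulo $(t)$. So by subtracting a combination of the $\partial\widetilde D/\partial t_i$ with coefficients in $(t)^j$, we make $h\equiv0$ modulo $(t)^{j+1}$, and $[\widetilde D,h]$ remains a scalar. By completeness, the original $h$ equals $\sum a_i\,\partial\widetilde D/\partial t_i$ for some $a_i\in\widetilde O$. Hence $[\widetilde D,h]=\sum a_i\,\partial\tilde f/\partial t_i$.

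\emph{Step 3: passage to a generic point.} The ideal $J(\widetilde D)$ reduces to $J(D)$ modulo $(t)$. So it is proper, and $\dim\widetilde O/J(\widetilde D)\leq p$. Let $\mathfrak p$ be one of its minimal primes. Its height $c$ satisfies $c\geq n+2\geq2r+1$.

By Cohen's structure theorem, the completion of $\widetilde O_{\mathfrak p}$ has the form $O'=K[[y_1,\dots,y_c]]$. Let $\fn'$ be its maximal ideal. Let $D'$, with blocks $A'$ and $B'$, be the reduced summand of $\widetilde D$ over $O'$. Then $J'=J(D')=J(\widetilde D)O'$ is $\fn'$-primary. Moreover $\det A'=v\tilde f^{\,r'}$, where $v$ is a unit and $1\leq r'\leq r$. By Lemma \ref{lem_ch}(2), the entries of $B'$ lie in $J'$. Since $A'B'=\tilde f$, it follows that $\tilde f\in\fn'J'$.

\emph{Step 4: $J'$ is generated by the $\partial\tilde f/\partial y_j$.} Each $\partial/\partial t_i$ extends to a derivation $\partial_i$ of $O'$. The derivation
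$$\delta_i=\partial_i-\sum_j\partial_i(y_j)\,\frac{\partial}{\partial y_j}$$
kills every $y_j$, so it preserves $\fn'$. Hence the entries of $\delta_iA'$ lie in $\fn'$. The formula for the logarithmic derivative of a determinant gives
$$r'\,\delta_i\tilde f=\tr(B'\,\delta_iA')-\tilde f\,\frac{\delta_iv}{v}\ \in\ \fn'J' .$$
By Step 2, the elements $\partial_i\tilde f$ generate $J'$. Therefore
$$J'=(\partial\tilde f/\partial y_1,\dots,\partial\tilde f/\partial y_c)+\fn'J',$$
and the assertion follows from Nakayama's lemma.

We can now apply Lemma \ref{lem_morse} to $D'$. It gives $4r\geq4r'\geq2^{\lceil c/2\rceil}\geq2^{r+1}$, which is false for $r\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_five}]
Let $\bar R$ be the quotient of $R$ by $n-7$ general linear forms. By Bertini's theorem, it is the coordinate ring of a smooth hypersurface of dimension $7$. The linear forms are a regular sequence on $R$ and on $M$. So $M\otimes\bar R$ is a maximal Cohen--Macaulay $\bar R$-module of rank $5$, and it is free only if $M$ is free. We may therefore assume $n=7$.

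By Proposition \ref{prop_five}, $E\cong E_0\oplus\cO_X(a)$, where $E_0$ is ACM of rank $4$. By Theorem \ref{thm_general}, $E_0$ splits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bgs}]
Rank $1$ is covered by the Grothendieck--Lefschetz theorem. The conjecture asserts splitting in ranks $2$ and $3$ for $n\geq5$, and in ranks $4$ and $5$ for $n\geq7$. Ranks $3$ and $4$ follow from Theorem \ref{thm_general}, and so does rank $2$ after adding a copy of $\cO_X$. Rank $5$ is Theorem \ref{thm_five}.
\end{proof}

\noindent\textit{Remark.} Proposition \ref{prop_cube} holds in every rank. Rank $5$ enters through the isomorphism $\wedge^3E\cong\wedge^2E^\vee\otimes\det E$, which bounds the cohomology of $\wedge^3E$ from above. We have no substitute for this bound in ranks $6$ and $7$.

\end{document}
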